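\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Px}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Qx}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lo}{\mathscr{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oS}{\overline{S}}
\newcommand{\uS}{\underline{S}}
\DeclareMathOperator{\osc}{osc}

\title{On boundary crossing probabilities of diffusion processes: differentiability at arbitrary boundaries under a sharp Dini condition}
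\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(g)$ be the probability that a one-dimensional time-inhomogeneous diffusion stays below a boundary $g$ on a finite time interval. Liang and Borovkov studied the derivative of $F$ at $C^2$ boundaries, in $C^2$ and Cameron--Martin directions, for differentiable coefficients. We prove that $F$ is Hadamard differentiable in the uniform norm at every continuous boundary that starts above the process. The drift need only be locally bounded and measurable, and the non-degenerate diffusion coefficient measurable in time and Dini continuous in space. The derivative is a positive measure. Our remainder bound does not involve the regularity of the boundary, which may even be discontinuous. The result is sharp in three respects: (i)~it fails for every non-Dini modulus of continuity, (ii)~$F$ is nowhere Fr\'echet differentiable in the uniform norm, and (iii)~the time scale on which we allow the perturbations to oscillate cannot be shortened.
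\end{abstract}

\section{Introduction}

Let $F(g)$ denote the probability that a diffusion process $X$ does not exceed a time-dependent boundary $g$ on $[0,T]$. Such probabilities are needed in sequential analysis and in the pricing of barrier options, and they are seldom known explicitly. A common remedy is to replace $g$ with a more tractable boundary, for instance a piecewise linear one~\cite{WP,PW}. To assess the resulting error one has to know how $F$ responds to a change of~$g$.

For the Brownian motion and a boundary with Lipschitz constant $K$, it was shown in~\cite{BN} that
\[
|F(g+h)-F(g)|\le (2.5K+2T^{-1/2})\|h\|_\infty .
\]
A bound of this kind for time-homogeneous diffusions was obtained in~\cite{DB}. For flat boundaries and constant $h$, the question concerns the density of the maximum of $X$, which was studied for H\"older continuous diffusion coefficients in~\cite{FL}.

The known differentiability results fall into two groups. For the Brownian motion, a perturbation from the Cameron--Martin space $H$ can be removed by a change of measure. This gives differentiability along $H$ with no smoothness of $g$~\cite{Cameron,GP}, and Liang~\cite{Liang} has recently obtained Taylor expansions of all orders in this way. Related integration by parts formulae were proved in~\cite{FI}. When the diffusion coefficient depends on the state, a shift of the path is in general a singular transformation, and regularity is required of both the coefficients and the boundary. Feynman--Kac expectations in smooth domains were differentiated in~\cite{CGE}. For time-homogeneous diffusions, the G\^ateaux derivative of $F$ in $C^2$ directions was found in~\cite{BD}. Ishitani~\cite{Ishitani} has recently developed integration by parts formulae for multivariate diffusions in moving domains, with boundary terms identified under geometric hypotheses.

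The work closest to ours is that of Liang and Borovkov~\cite{LB}. They consider $g\in C^2$ and a time-inhomogeneous diffusion with bounded coefficients $\mu,\sigma$, for which $\partial_x\mu$, $\partial_x^2\sigma$ and $\partial_x\partial_t\sigma$ are among the functions assumed H\"older continuous. Their main theorems state that $F$ has the G\^ateaux derivative
\begin{equation}\label{LB}
\nabla_hF(g)=-\int_0^T h(t)\,\partial_xv(t,g(t))f_\tau(t)\,dt,\qquad h\in H\cup C^2,
\end{equation}
and is Fr\'echet differentiable along $H$. Here $v(t,x)$ is the non-crossing probability for the process started at $(t,x)$, and $f_\tau$ is the first-passage density.

In this paper we remove all regularity assumptions on the boundary, allow all continuous directions, and find the weakest modulus of continuity of $\sigma$ for which this is possible. In this generality neither $\partial_xv(t,g(t))$ nor $f_\tau$ need exist. Their product is replaced by a measure $\nu_g$, which describes the location of the maximum of $X-g$ when that maximum equals zero. We show that $F(g+h)-F(g)=\int h\,d\nu_g+o(\|h\|_\infty)$, uniformly in $g$, whenever $h$ varies by $o(\|h\|_\infty)$ over time intervals of length $\|h\|_\infty^2$. The error of piecewise linear interpolation has this property. We thus obtain the asymptotics of $F(g_n)-F(g)$ for the interpolants $g_n$, whose linear part was computed in Theorem~5 of~\cite{LB}.

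Two by-products may be useful elsewhere. For every continuous $g$, the maximum of $X-g$ has a continuous positive density above $X_0-g(0)$ (Theorem~\ref{thm:rep}). For discretely monitored boundaries, the time that the surviving paths spend within parabolic distance $r$ of the boundary has mean $O(r^3)$, uniformly in the boundary (Lemmata~\ref{lem:occ} and~\ref{lem:approx}). The latter bound is the main new ingredient of the proof. It allows us to sum the errors made by freezing the coefficients on Whitney boxes, a device familiar from the perturbation theory of harmonic measure (cf.~\cite{FJK}).

Section~\ref{sec:not} fixes the setting and Section~\ref{sec:main} presents the results. They are proved in Sections~\ref{sec:aux} and~\ref{sec:proofs}. Section~\ref{sec:ex} contains the examples that establish sharpness.

\section{Assumptions and notation}\label{sec:not}

We consider a weak solution of
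\begin{equation}\label{SDE}
dX_t=\mu(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\quad t\in[0,T],\qquad X_0=x_0,
\end{equation}
where $\mu$ and $\sigma>0$ are Borel functions on $[0,T]\times\R$, and put $a:=\sigma^2$. A \emph{modulus} is a continuous concave non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Our conditions are as follows; Theorem~\ref{thm:local} treats their local versions.
\begin{enumerate}
\item[(A1)] For some $\Lambda<\infty$, one has $|\mu|\le\Lambda$ and $\Lambda^{-1}\le a\le\Lambda$.
\item[(A2)] For some modulus $\omega$, one has $|a(t,x)-a(t,y)|\le\omega(|x-y|)$ for all $t,x,y$, and
\[
\Omega(r):=\int_0^r\frac{\omega(s)}{s}\,ds<\infty,\qquad r>0.
\]
\end{enumerate}
Adding $s$ to $\omega(s)$ if necessary, we assume in (A2) that $\omega(s)\ge s$. Under (A1) and uniform continuity of $a$ in $x$, equation~\eqref{SDE} has a solution which is unique in law and strong Markov~\cite[Chapter~7]{SV}. We write $\Px_{s,x}$ for the law of the solution started at $(s,x)$.

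A \emph{boundary} is any function $g:[0,T]\to\R\cup\{+\infty\}$. We set
\[
F(g):=\Px(X_t\le g(t)\text{ for all }t\in[0,T]),
\]
which is the probability of a closed set of paths. For $0<\delta\le T\wedge1$, let
\[
\G_\delta:=\{g: g(t)\ge x_0+\delta\text{ for }t\in[0,\delta]\}.
\]
Every element of $\mathcal U:=\{g\in C[0,T]:g(0)>x_0\}$ belongs to some $\G_\delta$. It will follow from~\eqref{lip} that, for $g\in\mathcal U$, one obtains the same $F(g)$ with the strict inequality used in~\cite{LB}.

We write $\|\cdot\|$ for the uniform norm. For boundaries, $\|g-\tilde g\|\le\eps$ means $g-\eps\le\tilde g\le g+\eps$. Further, $\nu(h):=\int h\,d\nu$ and
\[
\osc(h;s):=\sup\{|h(t)-h(t')|:|t-t'|\le s\}.
\]
Dots and primes on functions denote derivatives in time and space, respectively. We put $\Lo f:=\dot f+\mu f'+\frac12af''$, and $\Lo^*$ is the formal adjoint of $\Lo$.

\section{Main results}\label{sec:main}

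\begin{theorem}\label{thm:main}
Assume \textnormal{(A1)} and \textnormal{(A2)}. There exist $C,\beta>0$, depending only on $\Lambda,\omega,T,\delta$, and uniquely determined Borel measures $\nu_g$ on $[0,T]$, $g\in\G_\delta$, of mass at most $C$, with the following properties. Let $r\in(0,1]$ and $R(\eps,r):=\Omega(r)+(\eps/r)^\beta$.

\textnormal{(i)} If $h$ is a bounded Borel function and $g,g+h\in\G_\delta$, then
\begin{gather}
|F(g+h)-F(g)|\le C\|h\|,\label{lip}\\
|F(g+h)-F(g)-\nu_g(h)|\le C\|h\|\,R(\|h\|,r)+C\osc(h;r^2).\label{main}
\end{gather}

\textnormal{(ii)} If $h\in C[0,T]$, $g,\tilde g\in\G_\delta$ and $\|g-\tilde g\|\le\eps$, then
\begin{equation}\label{stab}
|\nu_g(h)-\nu_{\tilde g}(h)|\le C\|h\|\,R(\eps,r)+C\osc(h;r^2).
\end{equation}
\end{theorem}

The free parameter $r$ is chosen to suit the perturbation, which gives the following consequences.

\begin{corollary}\label{cor:diff}
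Assume \textnormal{(A1)} and \textnormal{(A2)}, and let $g\in\G_\delta$.

\textnormal{(i)} As $\eps\to0$,
\begin{equation}\label{gateaux}
\eps^{-1}\bigl(F(g+\eps h)-F(g)\bigr)\to\nu_g(h)
\end{equation}
uniformly in $h$ from any compact subset of $C[0,T]$. Thus $F$ is Hadamard differentiable on $\mathcal U$, and Fr\'echet differentiable along every Banach space compactly embedded in $C[0,T]$, including $H$ and all H\"older spaces.

\textnormal{(ii)} Relation \eqref{gateaux} holds for each bounded Borel $h$ that is continuous $\nu_g$-a.e.

\textnormal{(iii)} If $h_n$ are Borel, $\|h_n\|\to0$ and $\osc(h_n;\|h_n\|^2)=o(\|h_n\|)$, then
\begin{equation}\label{lin}
F(g+h_n)-F(g)=\nu_g(h_n)+o(\|h_n\|).
\end{equation}
\end{corollary}

For bounded boundaries, the conditions on the coefficients are only needed locally.

\begin{theorem}\label{thm:local}
Suppose that $X$ does not explode and that, for each $N$, conditions \textnormal{(A1)} and \textnormal{(A2)} hold for $x,y\in[-N,N]$, with $\Lambda$ and $\omega$ depending on $N$. Fix $B\ge|x_0|$. Then Theorem~\ref{thm:main} holds with $\{g\in\G_\delta:\|g\|\le B\}$ in place of $\G_\delta$, and with the $\Lambda$ and $\omega$ that correspond to $N=B+4$. Consequently, Corollary~\ref{cor:diff} holds at every bounded $g\in\G_\delta$.
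\end{theorem}

This covers, for instance, the Ornstein--Uhlenbeck process. It also shows that conditions (C1) and (C2) of~\cite{LB} alone imply differentiability, without the smoothness required in their (C3) and (C4).

The next theorem identifies the derivative. For $g\in\mathcal U$, let
\begin{gather*}
v(s,x):=\Px_{s,x}(X_t\le g(t),\ t\in(s,T]),\qquad M:=\max_{t\in[0,T]}(X_t-g(t)),\\
\tau:=\inf\{t\le T:X_t\ge g(t)\},\qquad \tau_\eps:=\inf\{t\le T:X_t>g(t)-\eps\},
\end{gather*}
where $\inf\varnothing=\infty$.

\begin{theorem}\label{thm:rep}
Assume \textnormal{(A1)} and \textnormal{(A2)}, and let $g\in\mathcal U$.

\textnormal{(i)} As $\eps\downarrow0$, the measures $\eps^{-1}v(t,g(t)-\eps)\,\Px(\tau_\eps\in dt)$ on $[0,T]$ converge weakly to $\nu_g$.

\textnormal{(ii)} On the event $\{M>x_0-g(0)\}$, the maximum $M$ is a.s.\ attained at a single point $\theta$, and
\[
\Px(M\in d\lambda,\ \theta\in dt)=\nu_{g+\lambda}(dt)\,d\lambda,\qquad\lambda>x_0-g(0).
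\]

\textnormal{(iii)} One has $\nu_g(1)>0$. Hence $M$ has the continuous and strictly positive density $\nu_{g+\lambda}(1)$ on $(x_0-g(0),\infty)$.
\end{theorem}

\begin{remark}\label{rem:LB}
Under conditions (C1)--(C4) of~\cite{LB}, parabolic regularity (Lemmata~1, 2 and~5 there) shows that $\tau$ has a density $f_\tau$ on $(0,T)$ and that $\eps^{-1}v(t,g(t)-\eps)$ tends to the continuous function $-v'(t,g(t))$ locally uniformly on $(0,T)$. Since $\tau_\eps\to\tau$, part~(i) gives $\nu_g(dt)=-v'(t,g(t))f_\tau(t)\,dt$ on $(0,T)$, in agreement with~\eqref{LB}. For general continuous $g$, the measure $\nu_g$ need not have a density (Example~\ref{ex:atom}).
\end{remark}

Our results are sharp in the following senses.

\begin{theorem}\label{thm:sharp}
\textnormal{(i)} Let $\omega$ be any modulus with $\int_0^1\omega(s)s^{-1}ds=\infty$. There exist $g\in\mathcal U$ and a continuous coefficient $a$ with values in $[\frac12,\frac32]$ and $|a(t,x)-a(t,y)|\le\omega(|x-y|)$ such that, for $\mu=0$,
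\[
\limsup_{\eps\downarrow0}\eps^{-1}\bigl(F(g+\eps)-F(g-\eps)\bigr)=\infty .
\]

\textnormal{(ii)} Under \textnormal{(A1)} and \textnormal{(A2)}, there is no $g\in\mathcal U$ at which $F$ is Fr\'echet differentiable on $C[0,T]$.

\textnormal{(iii)} For the Brownian motion and $g\equiv1$, there exist smooth $h_n$ with $\|h_n\|\to0$ for which \eqref{lin} fails, although $\osc(h_n;s_n)=o(\|h_n\|)$ whenever $s_n=o(\|h_n\|^2)$.
\end{theorem}

Part~(i) concerns the class of all diffusions with a given modulus. It does not say that (A2) is necessary for each individual process. We also make no claim about the best value of $\beta$.

We finish with piecewise linear approximation. Let $g_n$ be the linear interpolant of $g$ at the points $kT/n$, $0\le k\le n$.

\begin{corollary}\label{cor:pl}
Assume \textnormal{(A1)} and \textnormal{(A2)}, and let $g\in\mathcal U\cap C^2[0,T]$. Then $F(g_n)-F(g)=\nu_g(g_n-g)+o(n^{-2})$. If $\nu_g$ has a density on $(0,T)$, as it does in the setting of Remark~\ref{rem:LB}, then
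\[
\lim_{n\to\infty}n^2\bigl(F(g_n)-F(g)\bigr)=\frac{T^2}{12}\int_{(0,T)}\ddot g\,d\nu_g .
\]
\end{corollary}

\section{Auxiliary results}\label{sec:aux}

In this section $T=1$, and $\mu$ and $a$ are defined on $\R^2$, satisfy (A1) and (A2) there, and are smooth with bounded derivatives of all orders. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $\Lambda$ and $\omega$, and also on $\delta$ where $\G_\delta$ is involved. In particular, they depend neither on the derivatives of the coefficients nor on the boundary.

Let $p(s,x;t,y)$ be the transition density of $X$. Bounds of the following type are well known (see e.g.~\cite{Kusuoka} and references therein). We recall the argument to make the dependence of the constants clear.

\begin{lemma}\label{lem:gauss}
For $0<t-s\le3$,
\begin{equation}\label{gauss}
\frac{c}{\sqrt{t-s}}\,e^{-C(x-y)^2/(t-s)}\le p(s,x;t,y)\le\frac{C}{\sqrt{t-s}}\,e^{-c(x-y)^2/(t-s)} .
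\end{equation}
\end{lemma}

\begin{proof}
Let $p_0(s,x;t,y)$ and $\Gamma(s,x;t,y)$ be the values at $x-y$ of the centred normal densities with variances $\int_s^ta(s',y)\,ds'$ and $2\Lambda(t-s)$, respectively. Since $\omega(ks)\le(1+k)\omega(s)$ and $\omega(s)\ge s$, applying $\Lo$ in the variables $(s,x)$ gives
\[
|\Lo p_0|\le C(t-s)^{-1}\omega(\sqrt{t-s})\,\Gamma .
\]
By the Chapman--Kolmogorov equation for $\Gamma$, the $n$th term of Levi's parametrix series for $p$ (see~\cite[Chapter~1]{Friedman}) is bounded by $C(C\Omega(\sqrt{t-s}))^n\Gamma$. Hence $|p-p_0|\le C\Omega(\sqrt{t-s})\Gamma$ for $t-s\le c$. For small $t-s$, this gives the upper bound, and also the lower bound when $|x-y|\le\sqrt{t-s}$. The usual chaining by the Chapman--Kolmogorov equation gives the remaining cases.
\end{proof}

We will work with discretely monitored boundaries. A \emph{comb} is a boundary $g$ that is finite only at finitely many times $t_1<\dots<t_n$, $n\ge1$. Its \emph{teeth} are the half-lines $\{t_j\}\times[g(t_j),\infty)$, and their union is denoted by $O$. For a comb, put
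\[
M:=\max_j\,(X_{t_j}-g(t_j)),\qquad d(t,x):=\min_{(s,y)\in O}\max\{|t-s|^{1/2},|x-y|\}.
\]
Let $q(s,x;t,y)$ be the transition density of $X$ killed on the teeth with $s<t_j<t$, and let $q:=0$ for $s\ge t$.

It is convenient to start the process from Lebesgue measure at time $-1$. Define the $\sigma$-finite measure $\Qx:=\int\Px_{-1,x}\,dx$, and write $\Qx[Y;E]$ for $\int_EY\,d\Qx$. By~\eqref{gauss}, the $\Qx$-density $\bar p(t,\cdot)$ of $X_t$ lies between $c$ and $C$ for $t\in(-1,2]$. Set
\begin{gather*}
v(t,x):=\Px_{t,x}(X_{t_j}\le g(t_j)\text{ for all }t_j>t),\qquad w:=-v',\\
u(t,y):=\int q(-1,x;t,y)\,dx,\qquad U:=u/\bar p,\qquad u_0(t,y):=q(0,x_0;t,y).
\end{gather*}
Below the teeth, $u$ and $v$ are continuous across the times $t_j$. So they are distributional, and hence smooth, solutions of $\Lo^*u=0$ and $\Lo v=0$ in $\{t>-1\}\setminus O$. Likewise $\Lo^*u_0=0$ off $O\cup\{(0,x_0)\}$. For $t\notin\{t_j\}$,
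\begin{equation}\label{uv}
(uv)(t,y)\,dy=\Qx(X_t\in dy,\ M\le0).
\end{equation}
Let $\nu_g$ and $\bar\nu_g$ be the measures on $\{t_1,\dots,t_n\}$ with masses
\[
\nu_g\{t_j\}:=(u_0v)(t_j,g(t_j)),\qquad\bar\nu_g\{t_j\}:=(uv)(t_j,g(t_j)).
\]
For $g\in\G_\delta$, the Markov property shows that $\nu_g\{t_j\}$ is the partial derivative of $F(g)$ in $g(t_j)$, and it is continuous in $g$. Thus, for combs $g,g+h\in\G_\delta$,
\begin{equation}\label{ftc}
F(g+h)-F(g)=\int_0^1\nu_{g+\lambda h}(h)\,d\lambda .
\end{equation}
In the same way, $\bar\nu_{g+\lambda}(1)$ is the $\Qx$-density of $M$. Therefore, for every comb and $\lambda<\lambda'$,
\begin{equation}\label{anti}
\Qx(\lambda<M\le\lambda')\le\Theta(\lambda'-\lambda),\qquad\text{where }\ \Theta:=1+\sup_{\text{all combs}}\bar\nu_g(1).
\end{equation}
We will show that $\Theta$ is finite, then estimate all error terms by means of $\Theta$, and deduce that $\Theta\le C$.

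\begin{lemma}\label{lem:id}
Let $\phi$ be smooth and bounded, with bounded derivatives, and let it vanish for $t\le-1/2$. Then
\begin{equation}\label{id}
\sum_j\phi(t_j,g(t_j))\,\bar\nu_g\{t_j\}=\iint u\,\Lo(\phi w)\,dx\,dt ,
\end{equation}
and $u\Lo w$ is integrable over $\{t>-1/2\}$. If $g\in\G_\delta$ and $\phi$ also vanishes near $(0,x_0)$, then \eqref{id} holds with $\nu_g,u_0$ in place of $\bar\nu_g,u$. Moreover, $\Theta<\infty$.
\end{lemma}

\begin{proof}
By the Karlin--McGregor theorem~\cite{KM}, the kernel $p$ is totally positive of order two in $(x,y)$. This property survives multiplication by positive functions of $x$ and of $y$, and a Markov kernel that has it maps non-increasing functions to non-increasing ones. This applies to the transition kernels of $X$, of its time reversal under $\Qx$, and of its bridges run in either direction. Multiplication by $\one_{(-\infty,g(t_j)]}$ also preserves the class of non-negative non-increasing functions. Consequently,
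\begin{equation}\label{mono}
v,\ U\text{ and }q/p\text{ are non-increasing in each space variable.}
\end{equation}
In particular, $w\ge0$ and $\int w\,dx\le1$.

Put $t_0:=-1/2$. On $(t_{j-1},t_j)\times\R$, differentiating $\Lo v=0$ gives
\begin{equation}\label{Lw}
\Lo w=-\tfrac12a'w'-\mu'w .
\end{equation}
The terminal datum for this equation at time $t_j$ is the finite measure
\[
v(t_j,g(t_j))\,\delta_{g(t_j)}(dy)+w(t_j,y)\one_{y<g(t_j)}\,dy .
\]
The standard bounds for the fundamental solution of~\eqref{Lw} give $\int|w'|\,dx=O((t_j-t)^{-1/2})$, and the integrability claim follows.

Let $\psi(t):=\int\phi uw\,dx$. Between the times $t_j$ one has $\dot\psi=\int u\Lo(\phi w)\,dx$, since $\Lo^*u=0$. Also $u(t_j-,y)=u(t_j,y)$ and $u(t_j+,y)=u(t_j,y)\one_{y<g(t_j)}$ for $y\ne g(t_j)$, so that
\[
\psi(t_j-)-\psi(t_j+)=(\phi uv)(t_j,g(t_j)).
\]
As $\psi$ vanishes at $t_0$ and after $t_n$, we obtain~\eqref{id}. The proof for $u_0$ is the same.

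Finally, \eqref{Lw} and $a'=2\sigma\sigma'$ give $\Lo(\sigma w)=(\Lo\sigma-\mu'\sigma)w$. Take $\phi=\zeta(t)\sigma$, where $\zeta$ is smooth, vanishes for $t\le-1/2$ and equals $1$ for $t\ge0$. Then $|\Lo(\phi w)|\le C_*w$, where $C_*$ depends on the derivatives of the coefficients but not on the comb. Since $u\le C$ and $\int w\,dx\le1$, it follows from~\eqref{id} that $\Theta<\infty$.
\end{proof}

\begin{remark}
The function $\psi$ is a localised version of the one introduced in~\cite{LB}. The right-hand side of~\eqref{Lw} vanishes when the coefficients do not depend on $x$, but not in general; this is also pointed out in~\cite[Appendix~C.2]{Ishitani}. The proof of Proposition~1 in the cited version of~\cite{LB} takes it to be zero, and we use neither that proposition nor its consequences. Our main task is to control this term without using $a'$ and $\mu'$.
\end{remark}

For $z=(t,x)$ and $\varrho>0$, define
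\begin{gather*}
Q_\varrho(z):=[t-\varrho^2,t+\varrho^2]\times[x-\varrho,x+\varrho],\qquad z_k:=(t,x-k\varrho),\\
f_\varrho(z):=U(t-2\varrho^2,x)\,v(t+2\varrho^2,x),\\
\oS_z:=\sup_{Q_\varrho(z)}u\cdot\sup_{Q_\varrho(z)}v,\qquad\uS_z:=\inf_{Q_\varrho(z)}u\cdot\inf_{Q_\varrho(z)}v .
\end{gather*}
The next lemma serves as a substitute for a backward Harnack inequality.

\begin{lemma}\label{lem:box}
There is a constant $L\ge2$, depending only on $\Lambda$ and $\omega$, such that the following holds for $\varrho\le1/4$ and $t\in[-1/2,3/2]$. One has
\begin{equation}\label{up}
\oS_z\le C\sum_{k\ge1}e^{-ck^2}f_\varrho(z_k).
\end{equation}
If $g\ge x+L\varrho$ on $[t-2\varrho^2,t+2\varrho^2]\cap[0,1]$, then, for $k\ge0$,
\begin{equation}\label{low}
f_\varrho(z_k)\le Ce^{Ck^2}\uS_z,\qquad f_\varrho(z_k)\le C\varrho^{-3}\iint_{Q_\varrho(z_k)}uv .
\end{equation}
\end{lemma}

\begin{proof}
Put $t^\pm:=t\pm2\varrho^2$. Ignoring the killing during $[t^-,t^+]$ and using \eqref{gauss} and~\eqref{mono}, we get on $Q_\varrho(z)$
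\[
u\le C\sum_{k\ge1}e^{-ck^2}U(t^-,x-k\varrho),\qquad v\le C\sum_{l\ge1}e^{-cl^2}v(t^+,x-l\varrho).
\]
Since $U(t^-,x-k\varrho)v(t^+,x-l\varrho)\le f_\varrho(z_{k\vee l})$, this proves~\eqref{up}.

Now assume the condition on $g$, and let $t^-\le s<s'\le t^+$ with $s'-s\ge\varrho^2$. For $y=y'=x+\varrho$, the strong Markov property at the hitting time of the level $x+L\varrho$ and~\eqref{gauss} give
\[
(p-q)(s,y;s',y')\le\frac{C}{(L-1)\varrho},\qquad p(s,y;s',y')\ge\frac c\varrho .
\]
Fix $L$ so large that $q\ge p/2$ at this point. By~\eqref{mono}, we then have $q\ge p/2$ for all $y,y'\le x+\varrho$. Keeping only the paths that lie in $[x-(k+1)\varrho,x-k\varrho]$ at time $t^-$ or at time $t^+$, respectively, we obtain on $Q_\varrho(z)$
\[
u\ge ce^{-Ck^2}U(t^-,x-k\varrho),\qquad v\ge ce^{-Ck^2}v(t^+,x-k\varrho).
\]
This is the first bound in~\eqref{low}. Its case $k=0$, applied at the point $z_k$, gives the second one.
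\end{proof}

We now come to the key estimate. In view of~\eqref{uv}, put
\[
A_r:=\int_{-1}^2\one_{d(t,X_t)\le r}\,dt,\qquad J(r):=\Qx[A_r;M\le0]=\iint_{\{d\le r,\ -1<t<2\}}uv .
\]

\begin{lemma}\label{lem:occ}
For every comb and $r>0$,
\begin{equation}\label{J}
J(r)\le C\min\{1+r,\ \Theta r^3\}.
\end{equation}
Furthermore, there is $\gamma=\gamma(\Lambda,\omega)>0$ such that, for $0<\eps\le r\le1/4$,
\begin{equation}\label{Jeps}
\Qx[A_r;-\eps<M\le0]\le C\Theta r^3(\eps/r)^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ attain its minimum $y_*$ at $s_*$. If $d(t,X_t)\le r$ and $M\le0$, then $X_t\ge y_*-r$ and $X_{s_*}\le y_*$. By~\eqref{gauss} this event has $\Qx$-measure at most $C(1+r)$, so $J(r)\le C(1+r)$. It remains to consider $r\le1/4$.

For each $l$ such that $g$ is finite somewhere in $[lr^2,(l+1)r^2)$, let $y_l=g(s_l)$ be the minimum of $g$ over that interval. Put $s_l^\pm:=s_l\pm2r^2$, $I_l:=[s_l^-,s_l^+]$, and
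\[
E_l:=\Bigl\{M\le0,\ \max_{I_l}X\ge y_l-r\Bigr\},\qquad
E_{l,k}:=E_l\cap\Bigl\{kr<\max_{I_l}|X-y_l|\le(k+1)r\Bigr\}.
\]
For an integer $K\ge2$, let $N_K$ be the number of indices $l$ for which both $X_{s_l^-}$ and $X_{s_l^+}$ are within $Kr$ of $y_l$. If $d(t,X_t)\le r$, then $t\in I_l$ and $X_t\ge y_l-r$ for some $l$. Therefore, on $\{M\le0\}$,
\begin{equation}\label{split}
A_r\le4r^2\sum_l\one_{E_l}\le4r^2N_K+4r^2\sum_{k\ge K}\sum_l\one_{E_{l,k}} .
\end{equation}

\textbf{Step 1.} We bound the last sum. On $E_{l,k}$ the path visits $[y_l-r,y_l]$ during $I_l$, because $X_{s_l}\le y_l$. Its oscillation over $I_l$ therefore exceeds $(k-1)r$. By (A1), this has conditional probability at most $Ce^{-ck^2}$ given the past up to time $s_l^-$. Moreover, $X_{s_l^-}$ and $X_{s_l^+}$ are within $(k+1)r$ of $y_l$. The Markov property and~\eqref{mono} give
\[
\Qx(E_{l,k})\le Cre^{-ck^2}f_r(z^{l,k}),\qquad z^{l,k}:=(s_l,\ y_l-(k+1+L)r).
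\]
If $E_{l,k}$ is non-empty, then $g\ge y_l-(k+1)r$ on $I_l\cap[0,1]$, so \eqref{low} applies at $z^{l,k}$ with $\varrho=r$. For fixed $k$, the boxes $Q_r(z^{l,k})$ have bounded overlap and lie in $\{d\le(k+2+L)r\}$. Hence
\begin{equation}\label{tail}
r^2\sum_l\Qx(E_{l,k})\le Ce^{-ck^2}J((k+2+L)r).
\end{equation}

\textbf{Step 2.} We show that
\begin{equation}\label{N2}
\Qx[N_K^2;M\le0]\le e^{CK^2}\Theta r .
\end{equation}
Split the indices into residue classes modulo $6$, and fix one non-empty class. Its intervals $I_l$ are disjoint. Let $N'$ be its contribution to $N_K$, put $Y_l:=X_{s_l}-y_l$, and let $M'\le M$ be the maximum of $Y_l$ over the class. Let $\mathcal H$ be generated by the variables $X_{s_l^\pm}$ with $l$ in the class. Then $N'$ is $\mathcal H$-measurable. Given $\mathcal H$, the $Y_l$ are independent and have the corresponding bridge distributions.

If $l$ is counted in $N'$, then~\eqref{gauss} yields $\Qx(0<Y_l\le r\mid\mathcal H)\ge\pi_K:=e^{-CK^2}$, and so
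\[
\Qx(Y_l\le r\mid\mathcal H)\ge(1+\pi_K)\,\Qx(Y_l\le0\mid\mathcal H).
\]
For the other $l$, the same holds without the factor $1+\pi_K$. Taking the product over the class gives
\[
\Qx(0<M'\le r\mid\mathcal H)\ge\bigl((1+\pi_K)^{N'}-1\bigr)\,\Qx(M'\le0\mid\mathcal H),
\]
where the first factor on the right is at least $(\pi_KN')^2/2$. The points $(s_l,y_l)$ of the class define a comb, so $\Qx(0<M'\le r)\le\Theta r$ by~\eqref{anti}. Integrating and adding up the six classes, we get~\eqref{N2}.

\textbf{Step 3.} For $r_1>0$, the number $J_*:=\sup_{r\ge r_1}r^{-3}J(r)$ is finite. By \eqref{split}--\eqref{N2} and the bound already obtained for $r>1/4$,
\[
J_*\le e^{CK^2}\Theta+CJ_*\sum_{k\ge K}e^{-ck^2}(k+2+L)^3 .
\]
Choose $K$ so that the last term is at most $J_*/2$, and let $r_1\downarrow0$. This proves~\eqref{J}.

Now let $K\ge2$ be arbitrary again. Integrate~\eqref{split} over $\{-\eps<M\le0\}$, and apply the Cauchy--Schwarz inequality to the term with $N_K$. By \eqref{anti}, \eqref{J}, \eqref{tail} and~\eqref{N2}, the left-hand side of~\eqref{Jeps} is at most
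\[
C\Theta r^3\bigl(e^{CK^2}(\eps/r)^{1/2}+e^{-cK^2}\bigr).
\]
Taking $K^2$ close to a small multiple of $\log(r/\eps)$, subject to $K\ge2$, gives~\eqref{Jeps}. Lemma~\ref{lem:occ} is proved.
\end{proof}

For $r\le1/24$, put $\varrho:=r/(2L)$. Let $\Z_r$ be the set of points $z$ of the lattice $(\varrho^2/16)\mathbb Z\times(\varrho/4)\mathbb Z$ with $r/2\le d(z)\le5r$. The boxes $Q_\varrho(z)$, $z\in\Z_r$, have bounded overlap and lie in $\{r/4\le d\le6r\}$. The smaller boxes $Q_{\varrho/4}(z)$ already cover $\{r\le d\le4r\}$. We write $\|f\|_z$ for the root mean square of $f$ over $Q_\varrho(z)$.

\begin{lemma}\label{lem:sum}
For $r\le1/24$ and $K\ge1$,
\begin{equation}\label{sums}
\sum_{z\in\Z_r}\oS_z\le C\min\{\Theta,r^{-3}\},\qquad
\sum_{z\in\Z_r}\bigl(\oS_z-e^{CK^2}\uS_z\bigr)^+\le C\Theta e^{-cK^2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $d(z)\ge L\varrho$, the bounds~\eqref{low} apply to every $z\in\Z_r$. The second of them gives
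\[
\sum_{z\in\Z_r}f_\varrho(z_k)\le Cr^{-3}J((k+6)r).
\]
Together with \eqref{up} and~\eqref{J}, this proves the first claim. For the second claim, use the same estimate for the terms of~\eqref{up} with $k>K$, and the first bound in~\eqref{low} for those with $k\le K$.
\end{proof}

We will use the following standard interior estimate (see~\cite[Chapters~2 and~5]{Krylov}). If $\varrho\le1$, $0<\kappa<1$ and $\Lo V=0$ in $Q_\varrho(z)$, then
\begin{equation}\label{interior}
\varrho\|V'\|_{L^2(Q_{\kappa\varrho}(z))}+\varrho^2\|V''\|_{L^2(Q_{\kappa\varrho}(z))}\le C_\kappa\|V\|_{L^2(Q_\varrho(z))},
\end{equation}
where $C_\kappa$ depends only on $\kappa,\Lambda,\omega$. For a smooth function $\chi$, put
\[
[\chi]_\varrho:=\sup\bigl(|\chi|+\varrho|\chi'|+\varrho^2|\chi''|+\varrho^2|\dot\chi|\bigr).
\]

\begin{lemma}\label{lem:freeze}
Let $\varrho\le1$, and let $\Lo V=0$ and $\Lo^*Y=0$ in $Q_\varrho(z)$. If $\chi$ is smooth and supported in $Q_{\varrho/2}(z)$, then
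\[
\Bigl|\iint\chi\,Y\,\Lo(V')\Bigr|\le C\omega(\varrho)\,[\chi]_\varrho\,\|Y\|_z\|V\|_z .
\]
\end{lemma}

\begin{proof}
Rescale $Q_\varrho(z)$ parabolically to $Q_1:=Q_1(0)$. The integral and the three norms do not change. The new coefficients satisfy $|a(t,x)-a(t,0)|+|\mu(t,x)|\le C\omega(\varrho)$ on $Q_1$. Put $\Lo_0:=\partial_t+\frac12a(t,0)\partial_x^2$, and take a smooth $\zeta$ with values in $[0,1]$ that equals $1$ on $Q_{2/3}$ and is supported in $Q_{3/4}$. Let $V_1$ solve
\[
\Lo_0V_1=\zeta\,(\Lo_0-\Lo)V\quad\text{in }(-1,1)\times\R,\qquad V_1(1,\cdot)=0 .
\]
By~\eqref{interior}, the right-hand side has $L^2$ norm at most $C\omega(\varrho)\|V\|_z$. Taking the Fourier transform in $x$ shows that $V_1$, $V_1'$ and $V_1''$ obey the same $L^2$ bound.

Put $V_2:=V-V_1$. Both $V_2$ and $V_2'$ are annihilated by $\Lo_0$ in $Q_{2/3}$. Two applications of~\eqref{interior} to $\Lo_0$ bound $V_2''$ and $V_2'''$ in $L^2(Q_{1/2})$ by $C\|V\|_z$. Hence $\Lo(V_2')=(\Lo-\Lo_0)(V_2')$ has norm at most $C\omega(\varrho)\|V\|_z$ in $L^2(Q_{1/2})$. For the other part, $\iint Y\Lo(\chi V_1')=0$ gives
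\[
\iint\chi Y\Lo(V_1')=-\iint Y\,(V_1'\Lo\chi+a\chi'V_1'').
\]
The Cauchy--Schwarz inequality, applied to each of the two parts, completes the proof.
\end{proof}

The next lemma transfers our bounds to the process started at $(0,x_0)$. Tildes mark the objects associated with a second comb $\tilde g$.

\begin{lemma}\label{lem:dom}
Let $\tilde g\le g$ be combs in $\G_\delta$. On $\{d\le\delta/4\}$ one has
\begin{equation}\label{dom}
u_0\le Cu,\qquad0\le u_0-\tilde u_0\le C(u-\tilde u).
\end{equation}
\end{lemma}

\begin{proof}
Both $d$ and $\tilde d$ are at least $\delta/2$ on the rectangle $[-2,\delta/2]\times[x_0-\delta/2,x_0+\delta/2]$. So, if $d(z)\le\delta/4$, the functions $q(\cdot\,;z)$ and $(q-\tilde q)(\cdot\,;z)$ are non-negative solutions of $\Lo f=0$ in this rectangle. By the Krylov--Safonov Harnack inequality~\cite{KS}, any such solution satisfies $f(0,x_0)\le Cf(-1,x)$ for $|x-x_0|\le\delta/4$. It remains to integrate in $x$.
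\end{proof}

Call a smooth function $\phi:\R^2\to[0,1]$ an \emph{$r$-cutoff} for $g$ if $\phi=1$ on $\{d\le2r\}$, $\phi=0$ on $\{d\ge4r\}$ and $[\phi]_r\le C_0$. We fix the absolute constant $C_0$ so that the convolution of $\one_{d\le3r}$ with a standard mollifier supported in $Q_{r/2}(0)$ is an $r$-cutoff. This particular function is also an $r$-cutoff for every comb $\tilde g$ with $\|g-\tilde g\|\le r/8$.

Given an $r$-cutoff $\phi$ and a function $h(t)$ with $|h|\le1$, define the bilinear form
\[
\B(Y,V):=-\iint h\,Y\,(V'\Lo\phi+a\phi'V'').
\]
The integrand vanishes outside $\{2r\le d\le4r\}$. If $r\le1/24$ and $\Lo V=0$ on the boxes $Q_\varrho(z)$, $z\in\Z_r$, then~\eqref{interior} gives
\begin{equation}\label{bil}
|\B(Y,V)|\le C\sum_{z\in\Z_r}\|Y\|_z\|V\|_z .
\end{equation}
This form only involves points at distance of order $r$ from the comb, and it approximates the derivative.

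\begin{lemma}\label{lem:approx}
One has $\Theta\le C$. Further, let $g\in\G_\delta$ be a comb, $r\le\delta/24$, and let $h$ be smooth with $|h|\le1$ and $r^2|\dot h|\le\eta\le1$. Then $\nu_g(1)\le C$ and, for any $r$-cutoff,
\begin{equation}\label{approx}
|\nu_g(h)-\B(u_0,v)|\le C(\Omega(r)+\eta).
\end{equation}
\end{lemma}

\begin{proof}
First let $g$ be any comb and $r\le1/24$. Lemma~\ref{lem:id}, applied to $h\phi$, gives
\begin{equation}\label{three}
\bar\nu_g(h)-\B(u,v)=\iint\phi\,\dot h\,uw+\iint\phi\,h\,u\,\Lo w .
\end{equation}
Put $r_n:=2^{-n}r$, and choose $r_n$-cutoffs $\phi_n$ with $\phi_0=\phi$. The functions $\phi_n-\phi_{n+1}$ are non-negative, are supported in $\{r_n\le d\le4r_n\}$, and add up to $\phi$ off the null set $O$. Using a lattice partition of unity, write
\[
\phi_n-\phi_{n+1}=\sum_{z\in\Z_{r_n}}\chi_{n,z},
\]
where $\chi_{n,z}\ge0$ is supported in $Q_{\varrho_n/2}(z)$, $\varrho_n:=r_n/(2L)$, and $[\chi_{n,z}]_{\varrho_n}\le C$. Then also $[h\chi_{n,z}]_{\varrho_n}\le C$. By~\eqref{interior} and Lemma~\ref{lem:freeze},
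\[
\Bigl|\iint\chi_{n,z}\dot h\,uw\Bigr|\le C\eta\,4^{-n}\,\oS_z,\qquad
\Bigl|\iint\chi_{n,z}h\,u\,\Lo w\Bigr|\le C\omega(r_n)\,\oS_z .
\]
The integrals in~\eqref{three} converge absolutely, so we may sum these bounds. By~\eqref{sums} and the inequality $\sum_n\omega(r_n)\le C\Omega(r)$,
\begin{equation}\label{approxbar}
|\bar\nu_g(h)-\B(u,v)|\le C\Theta(\Omega(r)+\eta).
\end{equation}

Take $h=1$ and $\eta=0$. By \eqref{bil} and~\eqref{sums}, $|\B(u,v)|\le Cr^{-3}$. Taking the supremum over all combs, we get
\[
\Theta\le1+Cr^{-3}+C\Omega(r)\,\Theta .
\]
By (A2) we can fix $r$ with $C\Omega(r)\le1/2$. Since $\Theta<\infty$, it follows that $\Theta\le C$.

Now let $g\in\G_\delta$. By~\eqref{dom}, $\nu_g\le C\bar\nu_g$. If $r\le\delta/24$, then $\phi$ vanishes near $(0,x_0)$, and all the boxes used above lie in $\{d\le\delta/4\}$, where $\Lo^*u_0=0$ off $O$ and $u_0\le Cu$. So the proof of~\eqref{approxbar} applies with $\nu_g,u_0$ in place of $\bar\nu_g,u$, and yields~\eqref{approx}. Lemma~\ref{lem:approx} is proved.
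\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By a linear change of time we may take $T=1$.

\textbf{Step 1.} We prove~\eqref{stab} for combs and smooth coefficients. Comparing both combs with their maximum, we may assume that $g-\eps\le\tilde g\le g$. We may also assume that $r\le\delta/24$ and $\eps\le r/8$, since otherwise $R(\eps,r)\ge c$ and the bound on the total masses suffices.

Extend $h$ to $\R$ by its end values, and let $h_r$ be its mollification at scale $r^2$. Then
\begin{equation}\label{moll}
\|h_r\|\le\|h\|,\qquad\|h-h_r\|+r^2\|\dot h_r\|\le C\osc(h;r^2).
\end{equation}
Apply~\eqref{approx} to both combs, with a common $r$-cutoff and with the function $h_r/(C\|h\|)$. It then remains to show that
\begin{equation}\label{goal}
|\B(u_0,v)-\B(\tilde u_0,\tilde v)|\le C(\eps/r)^\beta .
\end{equation}

The boxes $Q_\varrho(z)$, $z\in\Z_r$, constructed for $g$ do not meet the teeth of $\tilde g$. On these boxes, put
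\[
\vartheta:=1-\frac{\tilde u\tilde v}{uv}\in[0,1].
\]
Since $\tilde u\le u$ and $\tilde v\le v$, we have $u-\tilde u\le\vartheta u$ and $v-\tilde v\le\vartheta v$. By bilinearity, \eqref{bil} and~\eqref{dom}, the left-hand side of~\eqref{goal} is at most
\begin{equation}\label{diffsum}
C\sum_{z\in\Z_r}\bigl(\|u-\tilde u\|_z\|v\|_z+\|u\|_z\|v-\tilde v\|_z\bigr)\le C\sum_{z\in\Z_r}\oS_z\|\vartheta\|_z .
\end{equation}
Let $\Delta_z$ be the mean of $uv-\tilde u\tilde v$ over $Q_\varrho(z)$. As $\vartheta^2\le\vartheta$, one has $\uS_z\|\vartheta\|_z^2\le\Delta_z$. A path that stays below $g$ but crosses $\tilde g$ has $-\eps<M\le0$. So \eqref{uv} and~\eqref{Jeps} give
\[
\sum_{z\in\Z_r}\Delta_z\le Cr^{-3}\,\Qx[A_{6r};-\eps<M\le0]\le C(\eps/r)^\gamma .
\]
By both parts of~\eqref{sums} and the Cauchy--Schwarz inequality, for any $K\ge1$,
\[
\sum_z\oS_z\|\vartheta\|_z\le e^{CK^2}\sum_z(\uS_z\Delta_z)^{1/2}+Ce^{-cK^2}\le Ce^{CK^2}(\eps/r)^{\gamma/2}+Ce^{-cK^2}.
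\]
Choosing $K$ as at the end of the proof of Lemma~\ref{lem:occ}, we obtain~\eqref{goal} with some $\beta\in(0,1)$.

\textbf{Step 2.} We pass to general coefficients and boundaries. For combs and smooth coefficients, \eqref{lip} follows from~\eqref{ftc} and Lemma~\ref{lem:approx}. For continuous $h$ and $s\ne0$, put $D_s^h(g):=(F(g+sh)-F(g))/s$. By~\eqref{ftc} and Step~1,
\begin{equation}\label{four}
|D_s^h(g)-D_{s'}^h(\tilde g)|\le C\|h\|\,R\bigl(\eps+(|s|+|s'|)\|h\|,\ r\bigr)+C\osc(h;r^2)
\end{equation}
whenever $\|g-\tilde g\|\le\eps$ and the four boundaries involved belong to $\G_\delta$. Inequalities \eqref{lip} and~\eqref{four} involve only finitely many values of $F$, so they are preserved under the following two limit operations.

First, extend the given coefficients to all $t\in\R$ by their values at $t=0$ and $t=1$, and mollify them. This preserves (A1) and (A2). The corresponding laws are tight, their marginals obey the upper bound in~\eqref{gauss}, and the coefficients converge boundedly a.e. Hence every limit point solves the martingale problem for~\eqref{SDE}, and the laws converge to that of $X$. As $X_t$ has a density for $t>0$, the non-crossing probabilities converge for every comb in $\G_\delta$.

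Second, given finitely many boundaries, choose times $t_1,t_2,\dots$ such that, for each of these boundaries $b$, the finite points among $(t_j,b(t_j))$ are dense in the finite part of the graph of $b$. A continuous path that does not exceed $b$ at any $t_j$ does not exceed it anywhere. So $F(b)$ is the limit of the values of $F$ at the combs obtained by keeping $b$ only at $t_1,\dots,t_n$. Thus \eqref{lip} and~\eqref{four} hold in full generality.

\textbf{Step 3.} Let $g\in\G_\delta$ and $h\in C[0,1]$. We use \eqref{lip} and~\eqref{four} for the class $\G_{\delta/2}$. In~\eqref{four}, take $\tilde g=g$, let $s,s'\to0$ and then $r\to0$. This shows that the limit
\[
\nu_g(h):=\lim_{s\to0}D_s^h(g)
\]
exists. It is homogeneous in $h$. It is additive by~\eqref{four} and the identity $D_s^{h_1+h_2}(g)=D_s^{h_1}(g)+D_s^{h_2}(g+sh_1)$. It is positive because $F$ is monotone, and $\nu_g(1)\le C$ by~\eqref{lip}. By the Riesz theorem, $\nu_g$ is a measure.

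Letting $s,s'\to0$ in~\eqref{four} gives~\eqref{stab}. Taking $\tilde g=g$, $s=1$ and $s'\to0$ gives~\eqref{main} for continuous $h$. For Borel $h$ with $\|h\|\le\delta/2$, apply this to $h_r$ and use \eqref{lip} and~\eqref{moll}. For $\|h\|>\delta/2$, the bound~\eqref{main} follows directly from~\eqref{lip}. Finally, \eqref{main} forces $\nu_g(h)$ to be the above limit for continuous $h$, which proves uniqueness. Theorem~\ref{thm:main} is proved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diff}]
Small perturbations of $g$ lie in $\G_{\delta/2}$. For (i), apply~\eqref{main} to $\eps h$ with $r=|\eps|^{1/2}$, and recall that compact subsets of $C[0,T]$ are bounded and equicontinuous. For (ii), there are continuous functions $h_-\le h\le h_+$ with $\nu_g(h_+-h_-)$ arbitrarily small, and $F$ is monotone. For (iii), take $r=K\|h_n\|$ with a fixed integer $K$. Then $\osc(h_n;r^2)\le K^2\osc(h_n;\|h_n\|^2)$, so the remainder is at most $(CK^{-\beta}+o(1))\|h_n\|$. Now let $K\to\infty$.
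\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $T=1$. For $N\ge B+4$, let $X^N$ be the diffusion obtained by replacing $x$ in the coefficients with $(x\vee(-N))\wedge(B+4)$. For boundaries bounded by $B+1$, its non-crossing probabilities converge to those of $X$ as $N\to\infty$. In view of Steps~2 and~3 above, it suffices to prove the bounds $\nu_g(1)\le C$ and~\eqref{stab} for the mollified version of $X^N$ and for combs $g\ge-B-1$, with constants independent of $N$.

As before, let $g-\eps\le\tilde g\le g$. Put $\ell:=-B-2$. Let $q,u,v$ refer to the mollified version of $X^{B+4}$. For the mollified version of $X^N$, let $u_0$ be the killed density from $(0,x_0)$ and $v_0$ the non-crossing probability. The two processes have the same coefficients on $\{x\ge\ell-3/2\}$. We claim that, on $\{d\le\delta/4\}$,
\begin{equation}\label{domloc}
\begin{aligned}
u_0&\le Cu,&\qquad u_0-\tilde u_0&\le C(u-\tilde u+\eps u),\\
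v_0&\le Cv,& v_0-\tilde v_0&\le C(v-\tilde v+\eps v).
\end{aligned}
\end{equation}

Cut a path into \emph{stretches}. The first stretch runs from the starting point until the level $\ell-1$ is hit. Each later one runs from the next visit to $\ell$ until $\ell-1$ is hit again. The two processes have the same dynamics during a stretch, and the combs can only be crossed during a stretch. A stretch started at $\ell$ lasts longer than $3$ with probability at least $c$. So, from any starting point, the expected number of stretches that begin before time $2$ is at most $C$.

Call a stretch \emph{critical} if it crosses $\tilde g$ but not $g$. Since $\tilde v(\cdot,\ell-1)\ge c$, a stretch started at a point $z'$ avoids $g$ with probability at most $Cv(z')$, and is critical with probability at most $C(v-\tilde v)(z')$. Now let $z'=(0,x_0)$, or $z'=(s,\ell)$ with $s\in[-1/2,2]$. The Harnack argument of Lemma~\ref{lem:dom} gives, for $d(z)\le\delta/4$,
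\begin{equation}\label{harn}
q(z';z)\le Cu(z),\qquad(q-\tilde q)(z';z)\le C(u-\tilde u)(z).
\end{equation}
It also gives $(v-\tilde v)(z')\le C\int(v-\tilde v)(-1,x)\,dx\le C\eps$, by~\eqref{anti}. So a stretch started at such a $z'$ is critical with probability at most $C\eps$.

A path counted in $v_0$ avoids $g$ during its first stretch. If it is counted in $v_0-\tilde v_0$, then in addition either that stretch or a later one is critical. This proves the second line of~\eqref{domloc}. For the first line, decompose $u_0(z)$ according to the stretch in progress at the time coordinate of $z$, and use~\eqref{harn}. A path counted in $u_0-\tilde u_0$ either crosses $\tilde g$ during the current stretch or has an earlier critical stretch. The first case contributes at most $C(u-\tilde u)(z)$. The expected number of stretches that follow a critical one and begin before time $2$ is at most $C\eps$, so the second case contributes at most $C\eps u(z)$. This proves~\eqref{domloc}.

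It follows that $\nu_g\le C\bar\nu_g$. Lemma~\ref{lem:id} holds for the mollified $X^N$, whose coefficients agree with those of $\Lo$ on $\{d\le\delta/4\}$. Hence the proof of~\eqref{approx} applies to the pair $(u_0,v_0)$. In~\eqref{diffsum}, the bounds~\eqref{domloc} produce only the extra term $C\eps\sum_z\oS_z\le C\eps\le C(\eps/r)^\beta$. So Step~1 goes through, and Theorem~\ref{thm:local} is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
(i) For small $\eps$, the strong Markov property shows that the measure in question is $\eps^{-1}\Px(\tau_\eps\in dt,\ M\le0)$. Its total mass is $\eps^{-1}(F(g)-F(g-\eps))$, and the mass it gives to $[0,t)$ is $\eps^{-1}(F(g)-F(g-\eps\one_{[0,t)}))$. By Corollary~\ref{cor:diff}(ii), these tend to $\nu_g(1)$ and, if $\nu_g\{t\}=0$, to $\nu_g([0,t))$. This proves weak convergence.

(ii) We differentiate the maximum, as in~\cite{Pimentel}. Let $h\in C[0,T]$, put $M_\eps:=\max(X-g-\eps h)$, and let $\mathcal A$ be the set of maximisers of $X-g$. The function $\eps\mapsto M_\eps$ is Lipschitz with constant $\|h\|$. Its right and left derivatives at $0$ are $-\min_{\mathcal A}h$ and $-\max_{\mathcal A}h$. For a continuous $\varphi\ge0$ with compact support in $(x_0-g(0),\infty)$,
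\[
\int\varphi(\lambda)F(g+\lambda+\eps h)\,d\lambda=\Ex\int_{M_\eps}^\infty\varphi(\lambda)\,d\lambda .
\]
Differentiating at $\eps=0$ from either side, with~\eqref{lip} providing domination, we get
\[
\int\varphi(\lambda)\nu_{g+\lambda}(h)\,d\lambda=\Ex\,\varphi(M)\min_{\mathcal A}h=\Ex\,\varphi(M)\max_{\mathcal A}h .
\]
The choice $h(t)=t$ gives uniqueness of the maximiser, and the formula follows.

(iii) We use the support theorem in the following form. Under (A1), the probability that $X-X_0$ stays within a given positive distance of a given continuous function vanishing at $0$ has a positive lower bound that depends on the process only through $\Lambda$. In dimension one this follows from Girsanov's theorem and the time change of a continuous martingale.

Choose $K$ so large that $g(t)+K(t-T/2)^2$ has its minimum at a point $s\in(0,T)$. Then $g(t)\ge g(s)-KT|t-s|$. For small $\rho>0$, put
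\[
\hat X_t:=\frac{X_{s+(t-2)\rho^2}-g(s)}{\rho},\quad t\in[0,4],\qquad
\hat g(t):=\frac{g(s+(t-2)\rho^2)-g(s)}{\rho},\quad t\in[0,4),
\]
and $\hat g(4):=-2$. Then $\hat g(2)=0$ and $\hat g\ge-1$ on $[0,4)$. Let $\hat F_y$ be the non-crossing functional of the diffusion $\hat X$ started at $y\in[-3,-2]$. Theorem~\ref{thm:main} applies to it with constants independent of $\rho$ and $y$. Let $G$ be the Gaussian process obtained from $\hat X$ by dropping the drift and freezing the diffusion coefficient at $x=0$. By (A1) and (A2), $\Ex\|\hat X-G\|\to0$ as $\rho\to0$, uniformly in $y$.

Put $h(t):=\min\{t,1,4-t\}$ and $\Psi(\lambda):=\Px(G\le\hat g+\lambda h)$. By the support theorem, uniformly in $\rho$ and $y$, one has $\Psi(0)\ge c$ and
\[
\Psi(3)-\Psi(0)\ge\Px(G\le3h-1,\ G_2>0,\ G_4\le-2)\ge c .
\]
The function $\Psi$ is log-concave by Pr\'ekopa's theorem~\cite{Prekopa}. Hence, for $\eps\in(0,1)$,
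\[
\Psi(\eps)-\Psi(0)\ge\Psi(0)\bigl((1+c)^{\eps/3}-1\bigr)\ge c_1\eps
\]
with a constant $c_1>0$. Fix $\eps$ so that the remainder in~\eqref{main} for $\hat F_y(\hat g+\eps h)$ is at most $c_1\eps/4$. Then, using~\eqref{lip}, fix $\rho$ so small that $|\hat F_y(\hat g+\lambda h)-\Psi(\lambda)|\le c_1\eps/8$ for $\lambda\in\{0,\eps\}$. It follows that the derivative of $\hat F_y$ at $\hat g$ in the direction $h$ is at least $c_1/2$ for all $y\in[-3,-2]$.

Let $h^\rho(t):=\rho h(2+(t-s)/\rho^2)$ for $|t-s|\le2\rho^2$, and $h^\rho(t):=0$ otherwise. Let $E$ be the event that $X\le g$ up to time $s-2\rho^2$ and $\hat X_0\in[-3,-2]$. By the Markov property, for $\lambda>0$,
\[
F(g+\lambda h^\rho)-F(g)\ge\Ex\bigl[\hat F_{\hat X_0}(\hat g+\lambda h)-\hat F_{\hat X_0}(\hat g);E\bigr]\inf_{x\le g(s)-2\rho}v(s+2\rho^2,x).
\]
Both $\Px(E)$ and the infimum are positive by the support theorem. Dividing by $\lambda$ and applying Fatou's lemma, we get $\nu_g(h^\rho)>0$. The same applies to every boundary $g+\lambda\in\mathcal U$. The density $\nu_{g+\lambda}(1)$ is continuous in $\lambda$ by~\eqref{stab}. Theorem~\ref{thm:rep} is proved.
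\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Parts (i) and (iii) are proved in Examples~\ref{ex:dini} and~\ref{ex:scale}. For (ii), a Fr\'echet derivative would have to equal $\nu_g$. Take a countable dense subset of $[0,T]$ containing no atoms of $\nu_g$. Since $g$ is continuous, for each $\eps>0$ this set has a finite subset $D$ with $F(g-\eps\one_D)\le F(g-\eps)+\eps^2$. Choose a continuous $h_\eps$ with $-\eps\le h_\eps\le-\eps\one_D$ that vanishes outside a set of $\nu_g$-measure at most $\eps$. Then $\|h_\eps\|=\eps$, $|\nu_g(h_\eps)|\le\eps^2$, and
\[
F(g+h_\eps)-F(g)-\nu_g(h_\eps)=F(g-\eps)-F(g)+O(\eps^2)=-\eps\nu_g(1)+o(\eps).
\]
By Theorem~\ref{thm:rep}(iii), this is not $o(\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pl}]
The function $g_n-g$ has norm $O(n^{-2})$ and Lipschitz constant $O(n^{-1})$. So~\eqref{main} with $r=1/n$ gives the first claim. The limit of the linear term is found as in~\cite[Theorem~5]{LB}. If $\xi_n(t)$ is the fractional part of $nt/T$, then, uniformly in $t$,
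\[
n^2(g_n-g)(t)=\tfrac12T^2\ddot g(t)\,\xi_n(t)(1-\xi_n(t))+o(1).
\]
The functions $\xi_n(1-\xi_n)$ vanish at $0$ and $T$, and converge to $1/6$ in the weak$^*$ topology of $L^\infty(0,T)$. The second claim follows.
\end{proof}

\section{Examples}\label{sec:ex}

In all three examples $T=1$, $x_0=0$ and $\mu=0$.

\begin{example}\label{ex:dini}\textit{A non-Dini modulus.}
Fundamental solutions of equations with merely continuous coefficients can be unbounded, as was first shown by Il'in~\cite{Ilin}. We construct such a singularity with a prescribed modulus and place it at a cusp of the boundary.

Let $\omega$ be as in Theorem~\ref{thm:sharp}(i). Write $s:=1-t$ and $\xi:=x/\sqrt s$. Take $\kappa\in(0,1/3]$ with $\kappa\omega(1)\le1/2$, and set
\[
b(s):=\kappa\omega(\sqrt s),\quad\zeta(\xi):=\min\{\xi^2-1,1\},\quad a(t,x):=1+b(s)\zeta(\xi),\quad g(t):=3s^{1/4},
\]
with $a(1,x):=1$. Then $a$ is continuous and takes values in $[\frac12,\frac32]$. By the concavity of $\omega$,
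\[
|a(t,x)-a(t,y)|\le\kappa\omega(\sqrt s)\min\{2,\ 3|x-y|/\sqrt s\}\le\omega(|x-y|).
\]
Also, $b$ is locally Lipschitz on $(0,1]$, and $0\le2s\,\partial_sb\le b$ a.e.

Let $k(\xi)\ge0$ be smooth, compactly supported and equal to $(\xi^2-1)^2$ near $\xi=\pm1$. For small $\eta>0$, put
\[
\Gamma:=s^{-1/2}e^{-\xi^2/2},\qquad Z:=1+\eta\,b(s)k(\xi)\in[1,2].
\]
A direct computation gives
\[
\Lo(\Gamma Z)=\frac{b\,\Gamma}{2s}\Bigl[(\xi^2-1)\zeta Z+\eta\Bigl(ak''+(1-2a)\xi k'-\frac{2s\,\partial_sb}{b}\,k\Bigr)\Bigr].
\]
The first term in the square brackets is non-negative, and it is bounded away from zero outside any neighbourhood of $\{\pm1\}$. The factor multiplying $\eta$ is bounded. It is at least $1$ in a fixed neighbourhood of $\{\pm1\}$, since $k=k'=0$ and $k''=8$ at these two points. So for small $\eta$ there is $c_0>0$ with $\Lo(\Gamma Z)\ge c_0s^{-1}b\,\Gamma Z$. Put
\[
m(s):=\exp\Bigl\{-c_0\int_s^1\frac{b(y)}y\,dy\Bigr\},\qquad f:=m\Gamma Z .
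\]
Then $\Lo f\ge0$ and $f(0,0)\ge1$. On the graph of $g$ one has $f\le2s^{-1/2}e^{-9/(2\sqrt s)}\le1/2$. It\^o's formula and optional stopping give
\begin{equation}\label{blow}
\Ex\bigl[s^{-1/2}e^{-X_{1-s}^2/(2s)};\ \tau>1-s\bigr]\ge\frac1{4m(s)} .
\end{equation}
The right-hand side tends to infinity as $s\downarrow0$, because $\omega$ is not Dini.

Suppose that $\Px(|M|\le\eps)\le C\eps$ for all $\eps>0$. Let $j\ge1$, and consider the event $\{\tau>1-s,\ |X_{1-s}|\le j\sqrt s\}$. Given this event, Doob's inequality shows that $|X|\le(j+2)\sqrt s$ on $[1-s,1]$ with probability at least $1/2$. In that case $|M|\le(j+2)\sqrt s$, since $g\ge0=g(1)$. So the event has probability at most $2C(j+2)\sqrt s$. The left-hand side of~\eqref{blow} is then at most $2C\sum_{j\ge1}(j+2)e^{-(j-1)^2/2}$ for every $s$, which is a contradiction. Since $F(g+2\eps)-F(g-2\eps)\ge\Px(|M|\le\eps)$, Theorem~\ref{thm:sharp}(i) follows.
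\end{example}

\begin{example}\label{ex:scale}\textit{Perturbations oscillating on the parabolic scale.}
Let $X=W$ and $g\equiv1$. Theorem~\ref{thm:rep}(ii), the bound~\eqref{stab} and the classical joint law of the Brownian maximum and its location give
\[
\nu_g(dt)=\frac{e^{-1/(2t)}}{\pi t^{3/2}\sqrt{1-t}}\,dt .
\]
Let $h_n(t):=-\eps_n\cos(2\pi nt)$, where $\eps_n:=Kn^{-1/2}$. By the Riemann--Lebesgue lemma, $\nu_g(h_n)=o(\eps_n)$. By Nagaev's theorem~\cite{Nagaev}, the distribution functions of $\max_{0\le j\le n}W_{j/n}$ and $\max_{[0,1]}W$ differ by at most $Cn^{-1/2}$, with an absolute constant $C$. Therefore, if $K$ is fixed large enough, then for large $n$
\[
F(g+h_n)\le\Px\Bigl(\max_{0\le j\le n}W_{j/n}\le1-\eps_n\Bigr)\le F(g-\eps_n)+Cn^{-1/2}\le F(g)-c\eps_n .
\]
So~\eqref{lin} fails. On the other hand, $\osc(h_n;s)\le2\pi K^2s/\eps_n$, which is $o(\eps_n)$ when $s=o(\eps_n^2)$. This proves Theorem~\ref{thm:sharp}(iii).
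\end{example}

\begin{example}\label{ex:atom}\textit{A derivative with an atom.}
Let $X=W$ and $g(t)=3(1-t)^{1/4}$. The standard Brownian bridge stays below $g$ with some probability $p_*>0$, and lowering its end point can only increase this probability. Hence, for every continuous $h\ge0$ with $h(1)=1$,
\[
F(g)-F(g-\eps h)\ge\Px(W\le g,\ -\eps<W_1\le0)\ge p_*\,\Px(-\eps<W_1\le0).
\]
It follows that $\nu_g\{1\}\ge p_*/\sqrt{2\pi}$. Thus, even for the Brownian motion, a representation of the form~\eqref{LB} with an integrable kernel cannot hold at all continuous boundaries.
\end{example}

\end{document}
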